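# A short proof of Bogdanov's invariant set theorem for Thurston's iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdanov proved that, under an area condition, Thurston's pull-back map for an entire function with infinitely many marked points has an invariant set with bounded geometry. We give a short proof using only classical function theory. His "fat spiders" are replaced by a pointwise dilatation inequality and one commutator. The proof lowers the exponent in his hypothesis from $\nu^N$ to $CN^3$, and extends his realization theorem to much more slowly escaping singular orbits.

## 1. Introduction

### Setting

Write $\mathbb D_r=\{|z|<r\}$. Let $d$ and $|A|$ denote distance and area in the cylindrical metric $|dz|/|z|$, and let $d_\Omega$ be the hyperbolic distance in $\Omega$. The pointwise and maximal dilatations of a quasiconformal (qc) map $h$ are $K_h$ and $K(h)$. A homeomorphism is *supported in* $G$ if it is the identity outside $G$. Juxtaposition of maps means composition.

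Fix a transcendental entire function $f_0$ with a finite set $S$ of singular values, a bounded open set $U\supset S$, and $0<\varepsilon<1$. A *tract over $s$* is a component of $\{|f_0|>s\}$. Let $\lambda:\mathbb C\to\mathbb C$ be $K_0$-qc, put $f=\lambda f_0$, and let $\mathcal O\supset\lambda(S)$ be a union of finitely many forward orbits of $f$.

The Teichmüller space $\mathcal T(Z)$ consists of the qc homeomorphisms of $\mathbb C$, modulo affine postcomposition and isotopy rel $Z$. Its distance $d_{\mathcal T}$ is the infimum of $\log K$ over transition maps. Thurston's map on $\mathcal T(\mathcal O)$ is defined by $\sigma[\varphi]=[\psi]$, where $\varphi f\psi^{-1}$ is entire. It does not increase $d_{\mathcal T}$. If it has a fixed point, then $f$ is Thurston equivalent to an entire function.

For $\rho>0$ put
$$X=\mathcal O\cap\mathbb D_\rho,\qquad Y=\mathcal O\setminus X,\qquad X_1=X\cap f^{-1}(Y).$$
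For $0<q<1/2$, call the data *$(\rho,q)$-separated* if:

- **(S1)** $\lambda$ is supported in $\mathbb D_{q\rho}$, $\lambda(S)\subset X\subset\overline{\mathbb D}_{q\rho}$, and $|y|\ge\rho e^\varepsilon$ for $y\in Y$.
- **(S2)** $f(Y)\subset Y$, and $X$ is finite and contains no periodic point.
- **(S3)** $\mathcal O\cap\lambda(U)=\lambda(S)$.
- **(S4)** If $x,x'\in X_1$ lie in the same tract over $\rho$, then $f(x)=f(x')$ or $d(f(x),f(x'))\ge\varepsilon$.

Let $N=\#X$, and let $\omega$ be the largest local degree of an iterate of $f$ at a point of $X$.

A *shift in $G$* is the end map of an isotopy from the identity supported in $G$. The data are *$K_1$-regular* if the following holds for all tracts $\hat T\supset T$ over $\rho/2$ and $\rho$, with $G=(\hat T\cap\mathbb D_{\rho e^{\varepsilon/2}})\setminus\mathcal O$:

1. every $z\in\partial T\cap\mathbb D_\rho$ can be sent to $\partial\mathbb D_\rho$ by a shift in $G$;
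2. every $x\in X\cap T$ can be sent to $\partial\mathbb D_\rho$ by a shift in a simply connected domain $U_x\subset G\cup\{x\}$;

and in each case the infimum of the dilatations of such shifts is at most $K_1$.

### The known result

The main theorem of [B] is the following.

**Theorem 1** (Bogdanov [B, Theorem 7.5]). *There are an absolute constant $\nu$ and constants $q_0(\varepsilon)$, $\rho_0(f_0,U,\varepsilon)$ with the following property. Let $D$ be open with $S\subset D\subset U$. Suppose the data are $(\rho,q)$-separated and $K_1$-regular, with $\rho\ge\rho_0$, $q\le q_0$ and*
$$I_q(\rho,D)\,(K_0K_1\omega)^{\nu^N}<1,\qquad\text{where } I_q(\rho,D)=\tfrac1{2\pi}\bigl|f_0^{-1}(\overline{\mathbb D}_\rho\setminus D)\setminus\mathbb D_{q\rho}\bigr|.$$
*Then there is a nonempty $\sigma$-invariant set $\mathcal I\subset\mathcal T(\mathcal O)$ such that:*

- *its projection to $\mathcal T(X\cup Y_1)$ is bounded, where $Y_1$ consists of the first point in $Y$ of each marked orbit;*
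- *every class in $\mathcal I$ contains a map $\varphi$ with $d(\varphi(z),z)<\varepsilon/4$ for $|z|>\rho$.*

This formulation is marginally stronger than the one in [B]. There $D$ has a special form, $N$ and $\omega$ are replaced by numbers at least as large, and the right-hand side is an unspecified constant.

For background, the finite theory is due to Thurston and Douady–Hubbard [DH] for rational maps. It was extended to exponential maps in [HSS], and to general entire maps in the recent preprint [vS]. Infinite marked sets were treated for (sub)hyperbolic rational maps in [CT, ZJ], and for explicit entire families in [F, B1]. I know of no proof of Theorem 1 other than Bogdanov's.

### What is new

Call $z$ an *exit point* if $z\in X_1$, or if $|z|<\rho=|f(z)|$. For $L\ge1$, call the data *$L$-accessible* if every exit point $z$ lies in a simply connected domain $\Omega_z\subset\{|f|>\rho/2\}$ such that
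$$\Omega_z\cap\mathcal O\subset\{z\},\qquad d_{\Omega_z}(z,z')\le L\ \text{ for some }z'\in\Omega_z\cap\partial\mathbb D_\rho .$$
Put
$$J(s)=\bigl|f_0^{-1}(\overline{\mathbb D}_s\setminus U)\setminus\mathbb D_s\bigr|,\qquad Q=(2K_0)^NL\omega,\qquad\delta=\varepsilon/8.$$
A qc homeomorphism of $\mathbb C$ is *inner* if it is supported in $\mathbb D_{\rho/2}$, and *outer* if it is the identity on $\mathbb D_{\rho/2}$. Write $\|h\|=\sup_{z\ne0}d(h(z),z)$.

**Theorem 2.** *There are an absolute constant $C_*$, a number $q=q(\varepsilon)$, and $\rho_0,\Delta>0$ depending only on $f_0,U,\varepsilon$, with the following property. Suppose the data are $(\rho,q)$-separated and $L$-accessible, $\rho\ge\rho_0$, and*
$$J(q\rho)\,Q^{C_*N^2}\le\Delta.$$
*Then for all $n\ge0$ we have $\sigma^n[\mathrm{id}]=[\alpha_n\beta_n]$, with $\alpha_n$ inner, $\beta_n$ outer, $K(\alpha_n)\le Q^{C_*N^2}$ and $\|\beta_n\|\le\delta$. This orbit has bounded projection to $\mathcal T(Z)$ for every finite $Z\subset\mathcal O$.*

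Theorem 2 implies Theorem 1, even with $CN^3$ in place of $\nu^N$ (§7). It also gives the following realization theorem, in which $\mathcal M(r)=\max_{|z|=r}|f_0(z)|$.

**Theorem 3.** *Suppose that $\log\log\log\mathcal M(r)=O((\log r)^{1/3})$, and that for every $U$ we have $J(s)=O(s^{-a})$ for some $a>0$. Let $\lambda$ be the identity near $\infty$, and let $\mathcal O$ be the union of the orbits of $\lambda(S)$. Suppose that:*

- *along each of these orbits $(a_j)$, the modulus $|a_j|$ is eventually nondecreasing and $j^{-3}\log|a_j|\to\infty$;*
- *the cylindrical distances between distinct nonzero points of $\mathcal O$ have a positive lower bound.*

*Then $\sigma^n[\mathrm{id}]$ converges to a fixed point, so $f$ is Thurston equivalent to an entire function.*

This contains [B, Theorems 1.3 and 8.1]. Those require $\log\log\mathcal M(r)$ to be bounded by a power of $\log r$, and $\log\log|a_j|$ to grow at least geometrically.

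### The idea

Bogdanov joins each point of $X$ to $\partial\mathbb D_\rho$ by a homotopy class of paths. He then tracks these classes and their dilatation costs through the iteration, on both sides of Thurston's diagram.

We track no paths. One pull-back replaces the inner map $\alpha$ by a map $\alpha'$ with $K_{\alpha'}\le4K_0\,K_\alpha\circ f$. After $N$ steps the dilatation is therefore at most $(4K_0)^N$ outside the fixed compact set
$$E=\{z:\ |f^k(z)|\le\rho/2\ \text{ for }0\le k\le N\}.$$
This set contains no marked point, and a commutator removes the dilatation on it, however large that is. Thus the bound resets every $N$ steps.

The splitting into inner and outer parts, the use of area and expansion for the outer part, and the idea of moving marked points out along lifted tracts come from [B]. No result of [B] is used.

## 2. Classical tools

Throughout, $C$ denotes absolute constants and $C_1$ denotes constants depending on $f_0,U,\varepsilon$. We increase $\rho_0$ and decrease $\Delta$ as needed. Pointwise dilatation bounds hold almost everywhere. See [A, LV] for the standard facts about qc maps.

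**(T1) Lifting and expansion.** An isotopy $h_t$ from the identity rel $S$ lifts to a unique isotopy $\tilde h_t$ from the identity with $f_0\tilde h_t=h_tf_0$ [ER, §2]. For large $s$, each tract over $s$ omits $0$ and is mapped conformally onto a half-plane by $\log f_0$. Moreover $|zf_0'(z)/f_0(z)|\to\infty$ as $f_0(z)\to\infty$ [EL, Lemma 1]. We assume this quantity is at least $2$ wherever $|f_0|\ge\rho/2$.

**(T2) Isotopies.** By Alexander's trick, a homeomorphism supported in a Jordan domain is isotopic to the identity rel the complement, and also rel one interior point that it fixes. If two isotopies $h_t,k_t$ from the identity agree on $Z$ at all times, then $h_1$ and $k_1$ are isotopic rel $Z$, through $h_1h_t^{-1}k_t$.

**(T3) Bumps.** For $|c|<1$, the *bump* $\zeta\mapsto\zeta+c(1-|\zeta|)$ is a $(1-|c|)^{-1}$-qc self-map of the unit disc. It fixes the boundary and sends $0$ to $c$.

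Consequently, if $\Omega$ is simply connected and $d_\Omega(p,p')=\ell$, then some $8(1+\ell)^2$-qc map with compact support in $\Omega$ sends $p$ to $p'$. Indeed, identify $(\Omega,p,p')$ with $(\{|\operatorname{Im}\zeta|<\pi/2\},0,\ell)$, and conjugate a bump with $|c|\le1/2$ by the horizontal stretch of factor $2(1+\ell)$.

**(T4) Interpolation.** Suppose $F$ is holomorphic and $|F(z)-z|\le\eta s$ on $\{3s/4<|z|<3s\}$. A smooth cut-off interpolates between $F$ and the identity, in either order, across $\{s\le|z|\le2s\}$. By Cauchy's estimate, the derivative of the result is $C\eta$-close to the identity. For small $\eta$ it is therefore a local diffeomorphism of dilatation at most $2$. The maps we glue in this way are proper local homeomorphisms of $\mathbb C$, hence homeomorphisms.

**(T5) Koebe.** The hyperbolic density of a simply connected domain $\Omega$ is within a factor $2$ of $1/\operatorname{dist}(z,\partial\Omega)$.

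Suppose an arc in $\Omega\cap\overline{\mathbb D}_s$ has hyperbolic length $\ell$, and let $0<\tau\le2$. The component $\Omega'$ of $\Omega\cap\mathbb D_{(1+\tau)s}$ containing the arc is simply connected, and the endpoints of the arc are at distance at most $C(1+\ell)/\tau$ in $\Omega'$. This is clear if $\Omega'$ is the whole disc. Otherwise $\operatorname{dist}(\cdot,\partial\Omega)\le4s$ on the arc, so $\operatorname{dist}(\cdot,\partial\Omega')\ge\frac\tau4\operatorname{dist}(\cdot,\partial\Omega)$ there.

**(T6) Mori.** A $K$-qc self-map $G$ of the unit disc with $G(0)=0$ satisfies $|G(w)-G(w')|\le16|w-w'|^{1/K}$ on the closed disc.

## 3. Removing the dilatation on $E$

In §§3–6 the data are $(\rho,q)$-separated and $L$-accessible. The number $q\le1/200$ is fixed in §5.

**Lemma 4.** *There is an inner map $P$ that is the identity on $E$, sends $X$ out of $\mathbb D_{\rho/4}$, and has $K(P)\le Q^{CN^2}$.*

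*Proof.* Fix $x\in X$. We first join $x$ to $\partial\mathbb D_\rho$ by at most $N$ arcs. Each will have hyperbolic length at most $CQ$ in a simply connected domain disjoint from $E\cup(X\setminus\{x\})$.

The *depth* of a point $p$ is the least $n\ge0$ with $|f^n(p)|\ge\rho$. Start at $p=x$. By (S2), its depth $n$ lies in $[1,N]$, and $z=f^{n-1}(p)$ is an exit point. Let $\Omega$ be the component of $f^{-(n-1)}(\Omega_z)$ containing $p$.

The singular values of $f^{n-1}$ lie in $\mathcal O$, so none lies in $\Omega_z\setminus\{z\}$. Hence $\Omega$ is simply connected. In Riemann coordinates centred at $p$ and $z$, the map $f^{n-1}:\Omega\to\Omega_z$ has the form $w\mapsto G(w)^k$, where $G$ is $K_0^{n-1}$-qc, $G(0)=0$ and $k\le\omega$. In particular $\Omega\cap\mathcal O\subset\{p\}$. Also $\Omega\cap E=\emptyset$, because $|f^n|>\rho/2$ on $\Omega$. By (T6),
$$1-|G(w)|^k\le16k\,(1-|w|)^{1/K_0^N}.$$
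So $z'$ has a preimage $p'\in\Omega$ with $d_\Omega(p,p')\le CK_0^N(L+\log\omega)\le CQ$.

Follow the geodesic from $p$ to $p'$ until $\max_{0\le j<n}|f^j|$ first equals $\rho$. The point reached is unmarked and has depth $n'<n$. If $n'>0$, its image under $f^{n'-1}$ is an exit point, and we repeat the construction from there. This gives the required arcs.

Now write $X=\{x_1,\dots,x_N\}$ and $r_j=\rho/2-j\rho/(4N)$. Stop the path from $x_j$ when it first meets $\partial\mathbb D_{r_j}$, and use (T5) to cut its domains down to $\mathbb D_{r_{j-1}}$. The endpoints of each arc are then at distance at most $CNQ\le CQ^2$.

Apply (T3) to each arc and compose. We obtain a $Q^{CN}$-qc map $P_j$ that is supported in $\mathbb D_{r_{j-1}}$, fixes $E\cup(X\setminus\{x_j\})$, and sends $x_j$ to $\partial\mathbb D_{r_j}$. The later maps fix $P_j(x_j)$, so $P=P_N\cdots P_1$ works. ∎

**Proposition 5.** *Let $\alpha$ be qc and supported in $\mathbb D_{\rho/4}$, with $K_\alpha\le H$ outside $E$. Then $\alpha$ is isotopic rel $X\cup(\mathbb C\setminus\mathbb D_{\rho/2})$ to an inner map $\hat\alpha$ with $K(\hat\alpha)\le H^2K(P)^2$.*

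*Proof.* Put
$$\hat\alpha=\alpha\,(P^{-1}\alpha^{-1}P)=(\alpha P^{-1}\alpha^{-1})\,P.$$
The map $P^{-1}\alpha^{-1}P$ is supported in the Jordan domain $P^{-1}(\mathbb D_{\rho/4})\subset\mathbb D_{\rho/2}$, which misses $X$. Alexander's trick gives the isotopy.

The qc map $\alpha P^{-1}\alpha^{-1}$ is the identity on $\alpha(E)$, so its dilatation there is $1$ almost everywhere. Elsewhere its dilatation is at most $H^2K(P)$, because $P$ preserves $\mathbb C\setminus E$. ∎

## 4. Two area estimates

The first estimate is a uniform version of the Teichmüller–Wittich–Belinskii theorem; compare [LV, V.6], [Sh] and [B, §5]. Call a qc map $\psi$ *normalized* if $\psi(0)=0$ and $\psi(z)/z\to1$ as $z\to\infty$.

**Lemma 6.** *For every $\eta>0$ there is $c=c(\eta)\in(0,1)$ with the following property. Let $\mu$ be a Beltrami coefficient of dilatation at most $K$ that vanishes outside $\mathbb D_s\cup A$, where $K^4|A|\le c$. Then $\mu$ has a unique normalized solution $\psi$, and*
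$$d(\psi(z),z)\le\eta\quad\text{for }|z|\ge s/c,\qquad|\psi(A\setminus\mathbb D_{s/c})|\le2K^2|A|.$$

*Proof.* We may assume that $A$ misses $\mathbb D_s$. Suppose first that $\mu=0$ on $\mathbb D_s$ and that $A$ is bounded. Then the normalized solution $\psi$ exists, and $u=\log(\psi(z)/z)$, with $u(\infty)=0$, is a $W^{1,2}$ function on the sphere. By Stokes' theorem, $\|u_z\|_2=\|u_{\bar z}\|_2$.

Put $a=\|\psi_z/\psi\|_{L^2(A)}$. Since $\psi_z/\psi=1/z+u_z$ and $u_{\bar z}=\mu\psi_z/\psi$, we have $a\le|A|^{1/2}+\|\mu\|_\infty a$. Therefore
$$|\psi(A)|\le a^2\le K^2|A|.\tag{1}$$

The same holds for the normalized solutions $\psi_t$ of $t\mu$, $0\le t\le1$. The Ahlfors–Bers variation formula [A, Ch. V] gives $\partial_t\psi_t=v_t\circ\psi_t$, where
$$\frac{v_t(\zeta)}\zeta=-\frac1\pi\iint_{\psi_t(A)}\frac{\nu_t(w)}{1-\zeta/w}\,\frac{dx\,dy}{w^2},\qquad|\nu_t|\circ\psi_t=\frac{|\mu|}{1-t^2|\mu|^2}\le K.$$
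We have $|1-\zeta/w|^{-1}\le C(1+1/d(\zeta,w))$. The integral of this kernel over a set of cylindrical area $b\le1$ is at most $C\sqrt b$. Using (1) and integrating in $t$, we get
$$\sup|u|\le CK^2|A|^{1/2}\le C\sqrt c.\tag{2}$$
If $A$ is unbounded, truncate $\mu$ to $\mathbb D_n$ and take a locally uniform subsequential limit. It solves the equation for $\mu$ and satisfies (2). It satisfies (1) by weak convergence of the derivatives.

In general, write a solution as $\psi=F\psi_0$, where $\psi_0$ is the solution just constructed for the restriction of $\mu$ to $A$. Then $F$ is conformal outside $\mathbb D_{2s}$, and we take it normalized. The area theorem gives $|F(z)-z|\le Cs$ for $|z|\ge4s$. So on $|z|\ge s/(2c)$, both $F(z)/z$ and $F'(z)$ are within $Cc$ of $1$. For small $c$ this gives the area bound, and $d(\psi(z),z)\le C\sqrt c$ for $|z|\ge s/c$.

Finally, apply this result with larger and larger $s$, and with $A\setminus\mathbb D_s$ in place of $A$. Solutions fixing $0$ differ by a constant factor, so Cauchy's criterion shows that $\psi(z)/z$ has a limit. This limit is within $C\sqrt c$ of $1$. Dividing by it completes the proof. ∎

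The last paragraph also shows that the rate at which $\psi(z)/z\to1$ depends only on $K$, $s$ and $A$.

Fix $r_*>0$ so that the discs $\mathbb D(v,2r_*)$, $v\in S$, have disjoint closures in $U$, and so that $f_0(0)$ is either in $S$ or outside these discs. Put
$$V_m=\bigcup_{v\in S}\mathbb D(v,r_*e^{-m}),\qquad J=J(q\rho).$$

**Lemma 7.** *There is an absolute constant $C_2$ such that, if $m\ge1$ and $m^4J\le\Delta$, then*
$$\bigl|f_0^{-1}(\overline{\mathbb D}_\rho\setminus V_m)\setminus\mathbb D_{C_2q\rho}\bigr|\le C_1m^2J.$$

*Proof.* Put $s=q\rho$. We first show that
$$A=f_0^{-1}(\overline{\mathbb D}_s\setminus V_0)\setminus\mathbb D_{2s}\quad\text{satisfies}\quad|A|\le C_1J.\tag{3}$$
This is a standard distortion argument; compare [ER, §4]. Fix a closed disc $B$ outside $\overline U$. We may assume $B\cup U\cup\{f_0(0)\}\subset\mathbb D_{s/2}$. Cover $\overline U\setminus V_0$ by finitely many closed discs $B'$, each lying together with $B$ in a simply connected domain that avoids $S$.

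On such a domain, all inverse branches $\phi$ of $f_0$ but at most one omit $0$. Koebe's distortion theorem for $\log\phi$ gives
$$|\phi(B')|+\bigl(\operatorname{diam}_d\phi(B\cup B')\bigr)^2\le C_1|\phi(B)|.$$
Since $J<\infty$, the sum of the areas $|\phi(B)|$ converges. So the diameter is at most $\log2$ for all but finitely many branches. For large $\rho_0$, the exceptional sets $\phi(B')$ lie in $\mathbb D_{2s}$. For any other branch, if $\phi(B')\not\subset\mathbb D_{2s}$, then $\phi(B)$ misses $\mathbb D_s$. Summing over the branches proves (3).

Now define a homeomorphism $h$ by

- $h(w)=v+e^{-m}(w-v)$ on each $\mathbb D(v,r_*)$,
- $h(w)=w$ on $\mathbb D_{s/2}\setminus\bigcup_v\mathbb D(v,2r_*)$,
- $h(w)=w/q$ for $|w|\ge s$,

and by radial power maps on the remaining rings. Then $K(h)\le C_1m$. The map $h$ is conformal off $\overline{\mathbb D}_s\setminus V_0$ and sends that set onto $\overline{\mathbb D}_\rho\setminus V_m$.

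Lift the radial isotopy from the identity to $h$. The end map $\tilde h$ has Beltrami coefficient vanishing outside $\mathbb D_{2s}\cup A$. It fixes $0$ and an unbounded set, so it is the normalized solution of Lemma 6, which applies with $c=c(1/2)$. Hence $\tilde h(\mathbb D_{2s/c})\subset\mathbb D_{4s/c}$. With $C_2=4/c$, the set in the statement lies in $\tilde h(A\setminus\mathbb D_{2s/c})$, whose area is at most $2K(h)^2|A|$. ∎

## 5. One pull-back

Let $\beta$ be outer. The formula
$$\beta^t(z)=\beta(tz)/t\quad(0<t\le1),\qquad\beta^0=\mathrm{id},\tag{4}$$
defines an isotopy through outer maps with $\|\beta^t\|\le\|\beta\|$. Let $\tilde\beta^t$ be its lift, and put $\tilde\beta=\tilde\beta^1$. The lifts are the identity on $\{|f_0|\le\rho/2\}\supset\mathbb D_1$. If $\|\beta\|\le\delta$, then expansion gives $\|\tilde\beta^t\|\le\|\beta\|/2$.

Let $\kappa$ be the radial homeomorphism that equals $\rho z/2$ on $\mathbb D_1$, equals the identity outside $\mathbb D_\rho$, and is a power map in between. It is $1$-Lipschitz for $d$. Hence
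$$\Lambda\beta=\kappa\tilde\beta\kappa^{-1}$$
defines a homomorphism from the group of outer maps to itself, and
$$K(\Lambda\beta)\le K(\kappa)^2K(\beta),\qquad\|\Lambda\beta\|\le\|\beta\|/2\quad\text{if }\|\beta\|\le\delta.\tag{5}$$

**Proposition 8.** *For a suitable $q=q(\varepsilon)$ the following holds. Let $M^6J\le\Delta$. Let $\alpha$ be inner with $K_0K(\alpha)\le M$, and let $\beta$ be outer with $\|\beta\|\le\delta$. Then $\sigma[\alpha\beta]=[\alpha'\beta']$, where:*

1. *$\alpha'$ is supported in $\mathbb D_{\rho/4}$, and $K_{\alpha'}\le4K_0\,K_\alpha\circ f$;*
2. *$\beta'=\xi\circ\Lambda\beta$, where $\xi$ is outer, $\|\xi\|\le\delta/2$ and $K(\xi)\le8M^2K(\kappa)^2$. In particular $\|\beta'\|\le\delta$.*

*Moreover $\xi(z)/z\to1$ as $z\to\infty$, uniformly in $\alpha$ and $\beta$.*

*Proof.* **Step 1: making the map conformal near $S$.** Let $m=C_0M$, with $C_0$ a large absolute constant. We construct a qc map $\chi$ that agrees with $\alpha\lambda$ on $S$ and outside $V_0$, is conformal on $V_m$, and satisfies $K_\chi\le2K_{\alpha\lambda}$.

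Factor $\alpha\lambda=FW$, where $W$ is conformal on $V_m$ and has the Beltrami coefficient of $\alpha\lambda$ elsewhere. For $v\in S$, the map $F$ is conformal on the ring
$$W\bigl(\{r_*e^{-m}<|w-v|<r_*\}\bigr).$$
This ring has modulus at least $m/M=C_0$, where $\{1<|z|<R\}$ has modulus $\log R$. By Teichmüller's ring theorem [LV, II.1], it contains a round ring centred at $W(v)$ of modulus at least $C_0-C$.

Choose affine coordinates in which this round ring is $\{1/R<|z|<R\}$, $F(0)=0$ and $F(1)=1$. As $R\to\infty$, such maps $F$ converge to the identity locally uniformly on $\mathbb C^*$. Indeed, they form a normal family, and every limit is a univalent self-map of $\mathbb C^*$ that fixes $1$ and has winding number one.

So for large $C_0$, (T4) lets us replace $F$ by the identity on $|z|\le1$, keep it unchanged on $|z|\ge2$, and have dilatation at most $2$ in between. Doing this at every $v$ and composing with $W$ gives $\chi$.

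By (S3) and Alexander's trick, $[\alpha\beta]=[\chi\lambda^{-1}\beta]$. Since $\beta$ commutes with $\lambda$, we have $\chi\lambda^{-1}\beta f=\chi f_0\tilde\beta$. Thus
$$\sigma[\alpha\beta]=[\psi\tilde\beta],$$
where $\psi$ solves the Beltrami equation for $\mu=f_0^*\mu_\chi$.

**Step 2: splitting $\psi$.** Put $r=\rho/20$, and let $\eta$ be a small absolute multiple of $\delta$. Fix $q\le1/200$ with $C_2q/c(\eta)\le1/320$.

The coefficient $\mu$ has dilatation at most $2M$ and vanishes outside $f_0^{-1}(\overline{\mathbb D}_\rho\setminus V_m)$. By Lemma 7 and $M^6J\le\Delta$, Lemma 6 applies to $\mu$ and to its truncation to $\mathbb D_r$. Let $\psi$ and $\psi_1$ be the respective normalized solutions. Both are $\eta$-close to the identity on $|z|\ge r/16$.

The map $\psi\psi_1^{-1}$ is conformal on $\mathbb D_{3r/4}$, and $\psi_1^{-1}$ is conformal on $|z|>3r/2$. So (T4) gives a $2$-qc map $\theta$, which is $C\eta$-close to the identity on $|z|\ge r/8$, with
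$$\theta=\psi\psi_1^{-1}\text{ on }|z|\le r/4,\qquad\theta=\mathrm{id}\text{ on }r/2\le|z|\le2r,\qquad\theta=\psi_1^{-1}\text{ on }|z|\ge4r.$$
Write $\psi=\alpha_*\beta_*$ with $\alpha_*=\theta\psi_1$. Then $\alpha_*$ is supported in $\mathbb D_{5r}=\mathbb D_{\rho/4}$, and
$$K_{\alpha_*}\le2K_\chi\circ f_0\le4K_0\,K_\alpha\circ f.\tag{6}$$
The map $\beta_*$ is the identity on $\mathbb D_{r/5}=\mathbb D_{\rho/100}$ and equals $\psi$ near $\infty$. It satisfies $\|\beta_*\|\le C\eta\le\delta/2$ and $K(\beta_*)\le8M^2$.

**Step 3: splitting $\beta_*\tilde\beta$.** Define $\beta_*^t$ by (4), and put $\gamma_t=\beta_*^t\tilde\beta^t$. Then $\|\gamma_t\|\le\delta$, and $\gamma_t$ is the identity on $\mathbb D_1$.

For $x\in X_1$, let $B_x$ be the component containing $x$ of the preimage under $f_0$ of $\{d(\cdot,f(x))<\varepsilon/2\}$. Identify $B_x$ with the unit disc by $\frac2\varepsilon\log(f_0/f(x))$. These discs are disjoint by (S4), and they lie in $\mathbb D_{2q\rho}\subset\mathbb D_{\rho/100}$ by expansion. The point $\gamma_t(x)=\tilde\beta^t(x)$ lies in $B_x$ and has coordinate of modulus at most $1/4$. The points of $X\setminus X_1$ lie outside these discs and are fixed by $\gamma_t$.

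Bumps in the discs $B_x$ therefore give an isotopy $b_t$ of $2$-qc maps that agrees with $\gamma_t$ on $X$. The map $\kappa\gamma_t\kappa^{-1}$ is outer and agrees with $\gamma_t$ on $|z|\ge\rho e^\varepsilon$. So the isotopies $\gamma_t$ and $b_t\kappa\gamma_t\kappa^{-1}$ agree on $\mathcal O$. By (T2),
$$\sigma[\alpha\beta]=[\alpha_*\gamma_1]=[\alpha'\circ\xi\circ\Lambda\beta],\qquad\alpha'=\alpha_*b_1,\quad\xi=\kappa\beta_*\kappa^{-1}.$$
Outside the discs $B_x$, the bound in item 1 is (6). On these discs $\mu=0$, so $K_{\alpha'}\le4$. The claims about $\xi$ follow from Step 2 and the remark after Lemma 6. ∎

## 6. Proof of Theorem 2

Put $H=(4K_0)^N$, $M_0=H^2K(P)^2$ and $M=HM_0$. By Lemma 4, $M^6\le Q^{C_*N^2}$ for an absolute constant $C_*$. Hence $M^6J\le\Delta$.

Start with $\alpha_0=\beta_0=\mathrm{id}$. Suppose that $K(\alpha_n)\le M_0$ and $\|\beta_n\|\le\delta$. Each application of Proposition 8 multiplies the inner dilatation by at most $4K_0$. We may therefore apply it $N$ times, and all the resulting inner maps are $M$-qc. Iterating item 1 gives
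$$K_{\alpha_{n+N}}(z)\le(4K_0)^k\,K_{\alpha_{n+N-k}}(f^k(z))\qquad(0\le k\le N).$$
If $z\notin E$, choose $k$ with $|f^k(z)|>\rho/2$. The last factor is then $1$. So $K_{\alpha_{n+N}}\le H$ outside $E$, and Proposition 5 replaces $\alpha_{n+N}$ by an $M_0$-qc inner map without changing $[\alpha_{n+N}\beta_{n+N}]$. Induction proves the first assertion.

Now let $Z\subset\mathcal O$ be finite. We have $\beta_{n+1}=\xi_n\circ\Lambda\beta_n$ with uniformly qc maps $\xi_n$. So for fixed $k$ and all $n\ge k$,
$$\beta_n=\xi_{n-1}\circ\Lambda\xi_{n-2}\circ\dots\circ\Lambda^{k-1}\xi_{n-k}\circ\Lambda^k\beta_{n-k}.$$
By (5), the first $k$ factors have dilatation bounded independently of $n$, and $\|\Lambda^k\beta_{n-k}\|\le2^{-k}\delta$. Choose $k$ large in terms of $Z$. By (4) and (T2), the last factor is then isotopic rel $Z$ to a $2$-qc map made of bumps in disjoint discs around the points of $Z\cap Y$. Hence the orbit is bounded in $\mathcal T(Z)$. ∎

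## 7. Proof of Theorem 1

It remains to show that regular data are accessible. This takes two elementary lemmas.

**Lemma 9.** *A $K$-qc shift in a bounded simply connected domain $\Omega$ moves every point a hyperbolic distance at most $CK$.*

*Proof.* The tracks of the isotopy have diameters tending to $0$ near $\partial\Omega$. The same holds for their images in the unit disc, by Koebe's lemma: a nonconstant bounded holomorphic function cannot tend to a constant along a sequence of arcs with diameters bounded below. So the shift induces a map of the disc that is the identity on the circle.

Choose the coordinate so that the given point is $0$ and its image is $a\in[0,1)$. Postcompose with $(\zeta-a)/(1-a\zeta)$ to get a map $G$ fixing $0$. Then $|G(i)-G(-i)|\le4(1-a)$. Applying (T6) to $G^{-1}$ gives $4(1-a)\ge8^{-K}$. ∎

**Lemma 10.** *Let the data be $(\rho,q)$-separated, let $\Omega\subset\mathbb D_{\rho e^\varepsilon}$ be simply connected, and let $z,z'\in\Omega$ with $|z|<\rho=|z'|$. Suppose that $\ell\ge2$, $d_\Omega(z,z')\le\ell$, and $d_\Omega(z,x)\ge e^{-\ell}$ for all $x\in X\cap\Omega$ other than $z$. Then there is a simply connected domain $\Omega_z\subset\Omega$ with $\Omega_z\cap\mathcal O\subset\{z\}$ and $d_{\Omega_z}(z,z')\le CN\ell$.*

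*Proof.* The only marked points in $\Omega$ belong to $X$. They are at distance at least $1/3>e^{-\ell}$ from $z'$, since $\Omega\subset\mathbb D_{3\rho}$.

Identify $(\Omega,z,z')$ with $(\mathbb D_1,-a,a)$, so that $1-a\ge e^{-\ell}$. Use the coordinate $u=(a+w)/(a-w)$, and put $s=e^{-2\ell}/100$. The discs $|u|<s$ and $|u|>1/s$ lie within distance less than $e^{-\ell}$ of $z$ and $z'$ respectively. So they contain no marked point other than possibly $z$.

The half-plane $\operatorname{Re}u>0$ lies in $\Omega$. Cut it into $N+1$ equal open sectors; one of them misses $X$. Let $\Omega_z$ be the union of this sector and the two discs. It is simply connected. By (T5) and the symmetry $u\mapsto1/\bar u$, the bisector of the sector has length at most $CN\log(1/s)$ in $\Omega_z$. ∎

*Proof of Theorem 1.* Let $q_0$ be the number $q$ of Theorem 2. The data are also $(\rho,q_0)$-separated, and $J(q_0\rho)\le2\pi I_q(\rho,D)$.

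For $x\in X_1$, take $\Omega_x=U_x$. Lemma 9 bounds the required distance by $CK_1$.

Next let $|z|<\rho=|f(z)|$, and let $\Omega$ be the component of $\hat T\cap\mathbb D_{\rho e^{\varepsilon/2}}$ containing $z$. Lemma 9 gives a point $z'\in\partial\mathbb D_\rho$ with $d_\Omega(z,z')\le CK_1$. The positive harmonic function $\log(2|f_0|/\rho)$ on $\Omega$ equals $\log2$ at $z$ and is at least $\log2+\varepsilon$ on $X\cap\Omega$. By Harnack's inequality, $d_\Omega(z,x)\ge\varepsilon/2$ for $x\in X\cap\Omega$. So Lemma 10 applies, and the data are $L$-accessible with
$$L=CN\bigl(K_1+\log(1/\varepsilon)\bigr).$$

Since $f_0$ is transcendental, for large $\rho$ we can choose such a point $z$ with $|z|\le\sqrt\rho$. As $0\notin\Omega$, (T5) gives $CK_1\ge d_\Omega(z,z')\ge\frac14\log\rho$. So $K_1$ is as large as we wish once $\rho_0$ is large. In particular $Q^{C_*N^2}\le(K_0K_1\omega)^{CN^3}$.

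Choose $\nu$ with $\nu^N\ge CN^3+1$ for all $N\ge1$. Then
$$J(q_0\rho)\,Q^{C_*N^2}\le2\pi/K_1\le\Delta.$$
By Theorem 2, the set $\mathcal I=\{\sigma^n[\mathrm{id}]:n\ge0\}$ has all the required properties. ∎

## 8. Proof of Theorem 3

**Theorem 2 applies.** Let $\varepsilon\in(0,1)$ be a lower bound for the distances between nonzero marked points, and choose $U$ satisfying (S3). The escape rate gives $N=o((\log\rho)^{1/3})$. In particular, there are arbitrarily large $\rho$ for which the ring $q\rho<|z|<\rho e^\varepsilon$ misses $\mathcal O$. For large such $\rho$ the data are $(\rho,q)$-separated. Only finitely many marked points are critical, so $\omega$ stays bounded.

Let $z$ be an exit point, and let $\hat T$ be its tract over $\rho/2$. The coordinate $\zeta=\log(2f_0/\rho)$ identifies $\hat T$ with the right half-plane. We have $\operatorname{Re}\zeta(z)\ge\log2$, while $\operatorname{Re}\zeta\le\log\mathcal M(\rho)$ on $\hat T\cap\overline{\mathbb D}_\rho$. So the horizontal ray from $z$ to the right reaches $\partial\mathbb D_\rho$ after hyperbolic length $O(\log\log\mathcal M(\rho))$.

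Every other point $x\in X\cap\hat T$ has $|\zeta(x)-\zeta(z)|\ge\varepsilon$, and hence $d_{\hat T}(z,x)\ge\varepsilon/(C\log\mathcal M(\rho))$. By (T5) and Lemma 10, the data are $L$-accessible with $L=O(N\log\log\mathcal M(\rho))$. Thus $N^2\log Q=o(\log\rho)$, while $J(q\rho)=O(\rho^{-a})$. Fix $\rho$ large enough for Theorem 2 to apply.

**The orbit $\tau_n=\sigma^n[\mathrm{id}]$ is precompact.** As $y\to\infty$ in $Y$, also $f(y)\to\infty$. By expansion and the last assertion of Proposition 8, $d(\beta_n(y),y)\to0$ uniformly in $n$. By (4) and (T2), we may replace $\beta_n$ by a map $b_n$ made of bumps in the disjoint discs $\{d(\cdot,y)<\varepsilon/2\}$, $y\in Y$.

Every subsequence has a further subsequence along which $\alpha_n$ converges uniformly to an inner map $\alpha$, and the bump parameters converge uniformly in $y$ to those of a map $b$. Then $K(b_nb^{-1})\to1$. The maps $h_n=\alpha_n\alpha^{-1}$ tend uniformly to the identity, and so do their Alexander isotopies $t\,h_n(z/t)$. By (T2), they can be replaced by bumps around $\alpha(X)$ with dilatation tending to $1$. Hence $\tau_n\to[\alpha b]$ along this subsequence. Note that $K_{\alpha b}(z)\to1$ as $z\to\infty$.

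**Strict contraction.** This step is the standard argument with quadratic differentials; compare [B1, Part I]. We use Strebel's frame mapping theorem [St, GL]. It says the following about a Teichmüller class of maps between Riemann surfaces. If some member has dilatation, outside a compact set, bounded by a constant smaller than the extremal dilatation of the class, then the extremal map is unique. Its Beltrami coefficient is $k|\phi|/\phi$, with $\phi$ an integrable holomorphic quadratic differential.

This applies to the transition class between any two distinct limit points $\tau,\tau'$ of $(\tau_n)$. Indeed, the transition map has dilatation tending to $1$ at $\infty$, and it can be made conformal near any finite number of punctures, as in Step 1 of Proposition 8.

The set of limit points is $\sigma$-invariant. Suppose that $d_{\mathcal T}(\sigma\tau,\sigma\tau')=d_{\mathcal T}(\tau,\tau')>0$. Let $g$ be the entire function in the definition of $\sigma\tau$. Then the lift by $g$ of the extremal map is again extremal. Its coefficient $k|g^*\phi|/g^*\phi$ therefore equals $k|\phi'|/\phi'$ for an integrable $\phi'$. The meromorphic function $g^*\phi/\phi'$ is then positive almost everywhere, hence constant. But $g^*\phi$ is not integrable, because $g$ has infinite degree. This contradiction shows that $\sigma$ strictly decreases distances between distinct limit points.

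**Conclusion.** The sequence $d_{\mathcal T}(\tau_n,\tau_{n+1})$ is nonincreasing. So every limit point $\tau$ satisfies $d_{\mathcal T}(\tau,\sigma\tau)=d_{\mathcal T}(\sigma\tau,\sigma^2\tau)$, and strict contraction forces $\sigma\tau=\tau$. Since $\sigma$ does not increase distances, $\tau_n\to\tau$. ∎
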